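# Heat kernel characterization of Sobolev spaces on local trees with an arbitrary measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baudoin, Chen and Yang characterized the Sobolev and BV spaces of a local tree by Korevaar–Schoen and heat kernel functionals, assuming uniform volume growth. We remove the assumption on the measure. On a metrically doubling uniform local tree, a heat kernel characterization of $W^{1,p}$, $1<p<\infty$, holds for every Radon measure of full support, with constants independent of the measure. A Korevaar–Schoen characterization holds in the same generality for $1\le p<\infty$. For compact trees and $1<p<2$, metric doubling is also necessary for the heat kernel result. At $p=1$ that result holds for all locally doubling measures but fails for general ones.

## 1. Introduction

### Setting

Let $(X,d)$ be a proper connected metric space with more than one point. Except in Section 7, we assume that for some $\rho\in(0,\infty]$ and $N\ge1$:

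- **(T)** Every ball $B(x,8\rho)$ is a real tree. For $\rho=\infty$ this says that $X$ is a tree.
- **(D)** For finite $r\le\rho$, no ball of radius $8r$ contains more than $N$ points at mutual distances $\ge r$.

Let $m$ be a Radon measure of full support. Only where stated, we also assume

- **(VD)** $m(B(x,2r))\le A\,m(B(x,r))$ for all $x$ and all $r\le\rho$.

We use the function spaces of [BCY]. The skeleton of $X$ is a countable union of arcs, with length measure $\nu$. Fix a measurable orientation of it, and let $\partial f$ be the derivative along arcs. The space $W^{1,p}$ consists of those $f\in L^p(m)$ having a continuous version that is absolutely continuous on arcs, with $\partial f\in L^p(\nu)$.

For $p>1$ put $\mathcal E_p(f)=\int|\partial f|^pd\nu$ on $W^{1,p}$, and $\mathcal E_p=\infty$ elsewhere. Let $\mathcal E_1$ be the $L^1(m)$-relaxation of $\int|\partial f|d\nu$, so that $BV=\{\mathcal E_1<\infty\}$. With no assumption on $m$, the space $W^{1,p}$ is complete and $\mathcal E_p$ is lower semicontinuous on $L^p(m)$ [BCY, §2.3].

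Let $p_t(x,y)$ and $P_t$ be the heat kernel and semigroup of the Dirichlet form $\mathcal E(u,v)=\int\partial u\,\partial v\,d\nu$ on $L^2(m)$. Its domain $\mathcal F$ is the closure of $W^{1,2}\cap C_c(X)$ in $W^{1,2}$.

### Known results

The main theorems of [BCY] assume (T) and uniform volume growth at small scales:
$$m(B(x,r))\asymp\Phi(r),\qquad c\,R/r\le\Phi(R)/\Phi(r)\le C(R/r)^\alpha\quad(r\le R).\tag{V}$$
Define $r_t$ by $r_t\Phi(r_t)=t$, and set
$$E_p(f,r)=\frac1{r^{p-1}\Phi(r)}\iint_{d(x,y)<r}\frac{|f(x)-f(y)|^p}{m(B(x,r))}\,dm\,dm,$$
$$\mathcal N_p(f,t)=\frac1{t\,r_t^{p-2}}\iint|f(x)-f(y)|^pp_t(x,y)\,dm\,dm.$$
Theorems 3.7, 3.8 and 4.8 of [BCY] give, for $1\le p<\infty$,
$$\sup_{r\le r_0}E_p\lesssim\mathcal E_p\lesssim\liminf_{r\to0}E_p,\qquad \mathcal E_p\lesssim\sup_{t\le t_0}\mathcal N_p\lesssim\|f\|_p^p+\mathcal E_p .$$

Shimizu [S] proved Korevaar–Schoen characterizations for general $p$-energy forms under volume doubling, a Poincaré inequality and a capacity bound. Baudoin, Pinamonti and Yang [BPY] added two-scale and weak-type versions. Chrontsios-Garitsis and Vellis [CV] treated Ahlfors regular snowtrees and suggested weakening the volume hypothesis. The heat kernel characterizations in [ABCRST, GYZ] use two-sided heat kernel bounds, as does the $L^p$ gradient theory on Ahlfors regular trees in [BCC]. To my knowledge, no earlier result of this type on trees, with $p\ne2$, covers arbitrary measures.

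### New results

Define the intrinsic length scales
$$g_t(z)=\int_0^\infty e^{-s/t}p_s(z,z)\,ds,\qquad \ell(x,y)=\ell_t(x,y)=\max_{[x,y]}g_t .$$
For $L\in\{d,\ell\}$ put
$$H^L_p(f,t)=\frac1{2t}\iint_{0<d(x,y)<\rho}\frac{|f(x)-f(y)|^p}{L(x,y)^{p-2}}\,p_t(x,y)\,dm(x)\,dm(y).$$

**Theorem A.** *The inequalities*
$$c\,\sup_{t>0}H_p^L(f,t)\le\mathcal E_p(f)\le C\liminf_{t\to0}H_p^L(f,t)\tag{1}$$
*hold for all $f\in L^p(m)$ in each of the following cases:*

1. *$m$ is arbitrary, $1<p<\infty$ and $L=d$.*
2. *$m$ is arbitrary, $1<p<\infty$, $L=\ell$, and either $p\le2$ or $\rho=\infty$.*
3. *$m$ satisfies (VD), $1\le p<\infty$ and $L\in\{d,\ell\}$.*

*The constants depend only on $p$ and $N$, and in case 3 also on $A$.*

For $r\le\rho$, let $Z$ be a maximal $r/4$-separated set and $B_z=B(z,r)$. Write $z\sim z'$ if $B_z\cap B_{z'}\neq\emptyset$, and put
$$O_p(z,z')=\frac{1}{m(B_z)m(B_{z'})}\int_{B_z}\int_{B_{z'}}|f(x)-f(y)|^p\,dm\,dm,\qquad K_p(f,r)=r^{1-p}\sum_{z\sim z'}O_p(z,z').$$

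**Theorem B.** *For every $m$, every $1\le p<\infty$ and every $f\in L^p(m)$,*
$$c\sup_{r\le\rho}K_p(f,r)\le\mathcal E_p(f)\le C\liminf_{r\to0}K_p(f,r),$$
*with constants depending only on $p$ and $N$.*

Call a tree *doubling* if it satisfies (D) with $\rho=\infty$.

**Theorem C (exact formula).** *Let $X$ be a compact doubling tree, $m$ arbitrary and $1<p<\infty$. For every $f\in L^p(m)$,*
$$\sup_{t>0}\mathcal E_p(P_tf)\le C(p,N)\,\mathcal E_p(f),\qquad \lim_{t\to0}\mathcal E_p(P_tf)=\mathcal E_p(f).$$

**Theorem D (sharpness).** *Take $\rho=\infty$.*

1. *Let $1<p<2$, and let $X$ be any compact tree that is not doubling. There are a measure $m$ and $f\in W^{1,p}$ with $\limsup_{t\to0}H^d_p(f,t)=\infty$.*
2. *There are a compact doubling tree, a measure $m$ and $f\in BV$ with $\limsup_{t\to0}H_1^d(f,t)=\infty$.*

Thus, for $1<p<2$, a compact tree satisfies (1) with $L=d$ for every measure **if and only if** it is doubling. I do not claim necessity for $p>2$.

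Under (V), Theorems A and B reduce to the three theorems of [BCY]; see the end of Section 5. They also apply, for example, to the Vicsek set with any purely atomic measure of full support.

Theorem B is a short adaptation of the argument in [BCY]. Theorem A needs a different method, because sub-Gaussian estimates are unavailable. We cut a trajectory when it first hits a point $z$. The distances from $z$ to its two ends then satisfy a product bound with weak-$L^1$ tails, whatever $m$ is. A weighted Hölder inequality makes these tails sufficient when $p>1$. The reverse inequality follows by duality.

## 2. Cutoffs, and proof of Theorem B

The cutoffs and partitions below follow [BCY, §3.1].

For $r\le\rho$, let $S(z,r)$ be the set of midpoints of the arcs $[z,y]$ with $d(z,y)=r$. Points $y$ with different midpoints are at distance at least $r$, so $\#S(z,r)\le N$.

Let $\pi$ be the nearest-point projection of $B(z,8\rho)$ onto the finite tree spanned by $z$ and $S(z,r)$. Put $\psi_{z,r}=1-\frac2r d(z,\pi(\cdot))$, extended by zero. This function takes values in $[0,1]$, equals $1$ at $z$, is at least $1/2$ on $B(z,r/4)$, and vanishes off $B(z,r)$. Its gradient is supported on finitely many arcs, and
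$$\int|\partial\psi_{z,r}|^pd\nu\le N(2/r)^{p-1}.\tag{2}$$

Call a finite function $r:X\to(0,\rho]$ *admissible* if $r(x)/2\le r(y)\le2r(x)$ whenever $d(x,y)\le2r(x)$. Choose $Z$ maximal subject to $d(z,z')\ge\frac14\min(r(z),r(z'))$ for distinct points. Put $B_z=B(z,r(z))$, and define $\sim$ and $O_p$ as before.

The balls $B(z,r(z)/4)$ cover $X$. Neighbours have comparable radii, so by (D) each $z$ has boundedly many neighbours. Hence the functions
$$\varphi_z=\psi_{z,r(z)}\Big/\sum_{z'}\psi_{z',r(z')}$$
form a locally finite partition of unity, with $\varphi_z=0$ off $B_z$. Each $\partial\varphi_z$ is bounded and supported on finitely many arcs, and $\int|\partial\varphi_z|^pd\nu\le Cr(z)^{1-p}$.

Let $f_z$ be the $m$-average of $f$ over $B_z$, and let $\Pi f=\sum_z f_z\varphi_z$. On $B_z$ we have $\partial\Pi f=\sum_{z'\sim z}(f_{z'}-f_z)\partial\varphi_{z'}$. Therefore
$$\int_{B_z}|\partial\Pi f|^pd\nu\le Cr(z)^{1-p}\sum_{z'\sim z}O_p(z,z').\tag{3}$$
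Since we average over the same ball that carries $\varphi_z$, for every $m$ we have
$$\|\Pi f\|_p^p\le\sum_z|f_z|^pm(B_z)\le C\|f\|_p^p.$$
If $r\to0$ locally uniformly, then $\Pi f\to f$ in $L^p(m)$. For $f\in C_c$ this follows from uniform continuity, and in general from density.

**Proof of Theorem B.** Take $r$ constant. The second inequality follows from (3) and lower semicontinuity. For $f\in W^{1,p}$ and $z\sim z'$, Hölder's inequality along arcs gives
$$O_p(z,z')\le(4r)^{p-1}\int_{B(z,3r)}|\partial f|^pd\nu.$$
Summing and using bounded overlap gives the first inequality. It passes from $W^{1,1}$ to $BV$ by Fatou's lemma. ∎

This proof does not need properness if $X$ is locally compact and separable and the balls $B_z$ have finite measure, as in [BCY, §3].

**Lemma 1.** *Let $1\le p<\infty$ and $f\in L^p(m)$. Let $u_n$ be uniformly bounded, absolutely continuous functions converging to $f$ in $L^p_{\rm loc}(m)$. If $\limsup_n\int_U|\partial u_n|^pd\nu\le\Lambda$ for every bounded open $U$, then $\mathcal E_p(f)\le\Lambda$.*

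*Proof.* Assume $\Lambda<\infty$, and fix one partition $(\varphi_j)$ as above. Pass to a subsequence along which $\int\varphi_j|\partial u_n|^pd\nu\to\Lambda_j$ for every $j$. Then $\sum_j\Lambda_j\le\Lambda$. By Helly's theorem we may also assume that $u_n\to\bar u$ pointwise on the countably many arcs supporting the $\partial\varphi_j$.

Put $v=\sum_j\varphi_ju_{n_j}$. Convexity and $\sum_j\partial\varphi_j=0$ give
$$\|\partial v\|_p\le\Big(\sum_j\int\varphi_j|\partial u_{n_j}|^pd\nu\Big)^{1/p}+\sum_j\|(u_{n_j}-\bar u)\partial\varphi_j\|_{L^p(\nu)}.$$
Also $\|v-f\|_p\le\sum_j\|\varphi_j(u_{n_j}-f)\|_{L^p(m)}$. Given $\varepsilon>0$, taking each $n_j$ large makes $\|v-f\|_p\le\varepsilon$ and $\|\partial v\|_p\le\Lambda^{1/p}+\varepsilon$. Lower semicontinuity finishes the proof. ∎

## 3. Hitting estimates

Fix $t>0$. Write $g=g_t$ and $\langle u,v\rangle_t=\mathcal E(u,v)+t^{-1}\int uv\,dm$. For $d(x,y)<8\rho$,
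$$|u(x)-u(y)|^2\le d(x,y)\,\mathcal E(u,u).\tag{4}$$
So point evaluations are bounded on $\mathcal F$. The reproducing kernel of $\langle\cdot,\cdot\rangle_t$ is $G_z=\int_0^\infty e^{-s/t}p_s(z,\cdot)\,ds$, and $g(z)=G_z(z)=\sup_u u(z)^2/\langle u,u\rangle_t$. By (4) and its average over a ball,
$$\big|\sqrt{g(x)}-\sqrt{g(y)}\big|\le\sqrt{d(x,y)},\qquad g(z)\le2r+\frac{2t}{m(B(z,r))}\quad(r\le\rho).\tag{5}$$
In particular $g_t\to0$ locally uniformly as $t\to0$.

The form is regular and strongly local, and points have positive capacity. We use the following standard facts [FOT, Chapters 4 and 7].

- There is an associated diffusion $Y$ from every starting point. It leaves each compact set before its lifetime $\zeta$, if $\zeta$ is finite.
- On $\{t<\zeta\}$, the measure $\mathbb P_m=\int\mathbb P_x\,dm(x)$ is invariant under time reversal of $[0,t]$.
- For compact $F$ with hitting time $T_F$, the function $h_F(x)=\mathbb E_xe^{-T_F/t}$ belongs to $\mathcal F$. It is $\langle\cdot,\cdot\rangle_t$-orthogonal to the functions vanishing on $F$. In particular $h_{\{z\}}=G_z/g(z)$.

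Let $\tau_{z,r}$ be the hitting time of the sphere $\{d(z,\cdot)=r\}$, and put $\beta(z,r)=\mathbb E_ze^{-\tau_{z,r}/t}$. Thus $\beta(z,0)=1$ and $\mathbb P_z(\tau_{z,r}\le t)\le e\,\beta(z,r)$.

**Lemma 2.** *For $0<r\le\rho$ we have $\beta(z,r)\le8Ng(z)/r$.*

*Proof.* Let $F$ be the sphere, and write $\beta=\beta(z,r)$ and $\psi=\psi_{z,r}$. Put $v=h_F-\beta h_{\{z\}}$. Then $v(z)=0$, and $0\le v\le1$ by the strong Markov property.

The function $\phi=\psi^2(1+v)$ vanishes on $F$ and equals $1$ at $z$. Hence
$$-\frac\beta{g(z)}=\langle v,\phi\rangle_t\ge\int\big(\psi^2|\partial v|^2+2\psi(1+v)\,\partial\psi\,\partial v\big)d\nu\ge-\int(1+v)^2|\partial\psi|^2d\nu\ge-\frac{8N}r,$$
where the last step uses (2). ∎

To reach distance $r$, the path must make $n+1$ successive displacements of size $r/(n+1)$, each starting in $B(z,r)$. Lemma 2 and the strong Markov property therefore give
$$\beta(z,r)\le C_n\frac{g(z)}r\Big(\frac{\sup_{B(z,r)}g}{r}\Big)^n,\qquad n=0,1,2,\dots\tag{6}$$

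Put $Q=t^{-1}\mathbb P_m$. We write $Q[\,\cdot\,;E]$ for the $Q$-integral over an event $E$.

**Lemma 3.** *For $0\le r\le\rho$ and every measurable set $\Gamma$ of paths,*
$$Q\big(d(Y_0,z)\ge r,\ T_z\le t,\ Y_{T_z+\cdot}\in\Gamma\big)\le\frac{e\,\beta(z,r)}{g(z)}\,\mathbb P_z(\Gamma).$$

*Proof.* The subprobability measure $\mu_z=t^{-1}G_z\,m$ is the law of $Y$, started at $z$, at an independent exponential time of mean $t$. Hence $\mu_z(d(z,\cdot)\ge r)\le\beta(z,r)$. Now use $\mathbb P_x(T_z\le t)\le eG_z(x)/g(z)$ and the strong Markov property. ∎

Let $E(u,s)$ be the event that $Y$ hits $u$ by time $t$ and then reaches distance $s$ from $u$ within a further time $t$. Lemma 3 gives
$$Q(E(u,s))\le e^2\beta(u,s)/g(u).\tag{7}$$
A path from $B(z,r/2)$ to the sphere of radius $r$ must cross $S(z,r)$. Thus
$$\{Y_0\in B(z,r/2),\ \tau_{z,r}\le t\}\subset\bigcup_{u\in S(z,r)}E(u,r/2).\tag{8}$$

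Let $\Omega_\delta=\{t<\zeta,\ \operatorname{diam}Y[0,t]<\delta\}$. For compact $K$ and finite $\delta\le\rho$,
$$Q(\{Y_0\in K\}\setminus\Omega_\delta)\longrightarrow0\qquad(t\to0).\tag{9}$$
To see this, cover $K$ by finitely many balls $B(z,\delta/8)$ and apply (8) with $r=\delta/4$. By (7) and (6) with $n=1$, each resulting term is at most $C\delta^{-2}\sup_{B(u,\delta)}g_t$, which tends to zero.

**Lemma 4.** *Assume (VD), and let $0<r\le\rho$.*

(a) *There is $\kappa=\kappa(A)>0$ such that $g(u)\le Cr(g(z)/r)^\kappa$ whenever $g(z)\le r$ and $d(u,z)\le r$.*

(b) *$\beta(z,r)\le C_k(g(z)/r)^k$ for every $k\ge0$.*

(c) *If $g(z)\le\rho/(48N)$, then $m(B(z,\varepsilon g(z)))\ge c_\varepsilon t/g(z)$ for every $\varepsilon>0$, and $p_t(z,y)\ge c\,g(z)/t$ for $d(z,y)\le c\,g(z)$.*

*Proof.* Lemma 2 and $G_z\le g(z)$ give
$$\tfrac12\le\mu_z(B(z,r))\le g(z)\,m(B(z,r))/t\qquad\text{for }16Ng(z)\le r\le\rho.\tag{10}$$

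(a) If $r<16Ng(z)$, use the first part of (5). Otherwise (VD) and (10) give $m(B(u,\varepsilon r))\ge c\varepsilon^\gamma t/g(z)$ for $\varepsilon\le1$, where $\gamma=\log_2A$. By (5), $g(u)\le2\varepsilon r+C\varepsilon^{-\gamma}g(z)$. Take $\varepsilon=(g(z)/r)^{1/(1+\gamma)}$.

(b) This is trivial if $g(z)\ge r$. Otherwise combine (a) with (6).

(c) The volume bound follows from (10) and (VD). For the kernel bound, (4) gives $G_z\ge g(z)/2$ on $B(z,g(z)/4)$, so this ball has measure at most $2t/g(z)$. Thus $B=B(z,48Ng(z))$ has measure at most $Ct/g(z)$.

By Lemma 2, $\mathbb P_z(Y_{t/2}\in B)\ge1/2$. Cauchy–Schwarz then gives $p_t(z,z)\ge1/(4m(B))\ge c\,g(z)/t$. Finally, (4) and the spectral theorem give $|p_t(z,y)-p_t(z,z)|^2\le d(z,y)\,p_t(z,z)/t$, which yields the claim. ∎

## 4. The first inequality in Theorem A

Write $x=Y_0$, $y=Y_t$ and $D=d(x,y)$. Let $\Omega=\Omega_{4\rho}\cap\{0<D<\rho\}$. For Borel $\omega\ge0$ put $I=\int_{[x,y]}\omega\,d\nu$.

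**Proposition 5.** *For every $m$, every $1<p<\infty$ and both choices of $L$,*
$$Q[I^pL^{2-p};\Omega]\le C(p,N)\int\omega^pd\nu .$$
*Under (VD) this also holds for $p=1$, with $C=C(N,A)$.*

*Proof.* For $z\in[x,y]$ let $a=d(x,z)$ and $b=d(z,y)$. Let $Q_z$ be the restriction of $Q$ to $\Omega\cap\{z\in[x,y]\}$. On this event the path stays in the tree $B(z,8\rho)$, so it must hit $z$. Lemma 3 gives
$$Q_z(a\ge r,\ b\ge s)\le e^2\,\frac{\beta(z,r)\,\beta(z,s)}{g(z)}\qquad(0\le r,s<\rho).\tag{11}$$
By Lemma 2 and $\beta\le1$, for $0<\gamma<1$,
$$\int_0^\rho\gamma r^{\gamma-1}\beta(z,r)\,dr\le\frac{(8Ng(z))^\gamma}{1-\gamma}.\tag{12}$$
Integrate (11) using (12). The powers of $g(z)$ cancel, leaving a bound independent of $m$, $z$ and $t$:
$$Q_z[a^\gamma b^{1-\gamma}]\le\frac{8e^2N}{\gamma(1-\gamma)}.\tag{13}$$

*Case $L=d$, $p>1$.* Put $\gamma=\frac12\min(1,p-1)$. Since $\gamma/(p-1)\le\frac12$, Hölder's inequality with weight $(a\wedge b)^\gamma$ gives
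$$I^p\le C_pD^{p-1-\gamma}\int_{[x,y]}\omega(z)^p(a\wedge b)^\gamma\,d\nu(z).\tag{14}$$
Moreover $D^{1-\gamma}(a\wedge b)^\gamma\le a^\gamma b^{1-\gamma}+a^{1-\gamma}b^\gamma$. Tonelli's theorem and (13) prove the claim.

*Case $L=d$, $p=1$.* By (11) and Lemma 4(b),
$$Q_z[a+b]\le\frac C{g(z)}\int_0^\infty\min\big(1,g(z)^2/r^2\big)\,dr\le C.$$
Integrate this against $\omega\,d\nu$.

*Case $L=\ell$, $p\le2$.* By (5), $\ell\le2g(z)+2D$ for every $z\in[x,y]$. Also $\ell^{2-p}\le D^{1-p}(D+\ell)$. Hence
$$I^p\ell^{2-p}\le3I^pD^{2-p}+2\int_{[x,y]}\omega^pg\,d\nu.$$
The first term was treated above. For the second, (11) gives $g(z)Q_z[1]\le e^2$.

*Case $L=\ell$, $p>2$.* By (14) and time reversal, it suffices to bound
$$Q_z\big[(ab)^{1/2}(b/\ell)^{p-2}\big].$$
The part where $b<\ell$ is bounded by (13).

Suppose that $b\ge s$ and $\ell\le\sigma$. After hitting $z$, the path crosses one of at most $N$ arcs $[z,u]$, $u\in S(z,s)$, on which $g\le\sigma$. Divide such an arc into $k+1$ equal pieces. The path hits the division points in order. Applying Lemma 2 to each step, and then Lemma 3, gives
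$$Q_z(a\ge r,\ b\ge s,\ \ell\le\sigma)\le C_k\,\beta(z,r)\,s^{-1}(\sigma/s)^k.$$

Now consider the event $\{2^i\le b<2^{i+1},\ 2^j\le b/\ell<2^{j+1}\}$, where $i\in\mathbb Z$ and $j\ge0$. Since $\ell\ge g(z)$, it is empty unless $2^{i+1}\ge g(z)$. Take $s=2^i$ and $\sigma=2^{i+1-j}$. By (12), the event contributes at most
$$C_k\,2^{j(p-2-k)}\big(g(z)/2^i\big)^{1/2}.$$
For $k>p-2$, the sum over $i$ and $j$ is bounded by a constant. ∎

Take $f\in W^{1,p}$ and $\omega=|\partial f|$. Then
$$H_p^L(f,t)\le\tfrac12Q[I^pL^{2-p};\,t<\zeta,\ 0<D<\rho].$$
If $\rho=\infty$, Proposition 5 gives the first inequality of (1).

If $\rho<\infty$, it remains to treat the paths with $0<D<\rho$ and diameter at least $4\rho$. Cover $X$ by the balls $B(z,\rho/4)$ centred on a maximal $\rho/4$-separated set. By (8), such a path starting in $B(z,\rho/4)$ lies in $E(u,\rho/2)$ for some $u\in S(z,\rho)$. It satisfies
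$$I^pL^{2-p}\le D^{p-1}L^{2-p}\int_{B(z,2\rho)}\omega^pd\nu .$$

- If $L=d$ or $p\le2$, then $D^{p-1}L^{2-p}\le C(\rho+g(u))$ by (5). By (7) and Lemma 2, $Q(E(u,\rho/2))\le C/(\rho+g(u))$.
- If $L=\ell$ and $p>2$, we are assuming (VD). Since $\ell\ge g(x)$, Lemma 4(a) gives $D^{p-1}\ell^{2-p}\le C\rho\,\big(1+(\rho/g(u))^{(p-2)/\kappa}\big)$. By (7) and Lemma 4(b), $Q(E(u,\rho/2))\le C_k\rho^{-1}(g(u)/\rho)^k$ for all $k\ge0$.

In both cases the contribution is at most $C\int_{B(z,2\rho)}\omega^pd\nu$. Summing over $u$ and $z$, with bounded overlap, proves the first inequality of (1). For $p=1$ it passes to $BV$ by Fatou's lemma. ∎

## 5. The second inequality in Theorem A

The truncations $\operatorname{sgn}(f)\min\big(n,(|f|-1/n)_+\big)$ converge to $f$ in $L^p$ and do not increase $H_p^L$. By lower semicontinuity we may assume $f\in L^1\cap L^\infty$.

### Duality

Put $u_t=t^{-1}\int_0^tP_sf\,ds$. These functions belong to $\mathcal F$, are uniformly bounded, and converge to $f$ in $L^p$. Write $\Delta f=f(Y_t)-f(Y_0)$. For $\phi\in\mathcal F\cap C_c$,
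$$\mathcal E(u_t,\phi)=\frac1t\int(f-P_tf)\phi\,dm=\tfrac12Q[\Delta f\,\Delta\phi;\,t<\zeta]+Q[(f\phi)(Y_0);\,\zeta\le t].\tag{15}$$

Fix a finite $\delta\le\rho/100$, and let $q$ be the exponent conjugate to $p$. A *test field* is a bounded measurable function $\eta$ supported on finitely many arcs. Using the oriented integral along $[Y_0,Y_t]$, define
$$\mathcal B_t(f,\eta)=\tfrac12Q\Big[\Delta f\int_{Y_0}^{Y_t}\eta\,d\nu;\ \Omega_\delta\Big].$$
If $X$ has loops, a test field need not be a gradient. The next lemma deals with this.

**Lemma 6.** *For each bounded open $U$ there are numbers $\varepsilon_t\to0$ such that every test field supported in $U$ satisfies*
$$\Big|\int\partial u_t\,\eta\,d\nu-\mathcal B_t(f,\eta)\Big|\le\varepsilon_t\|\eta\|_{L^q(\nu)}.$$

*Proof.* Both terms are bilinear in $(f,\eta)$. By a fixed finite partition of $U$, we may assume that $\eta$ vanishes outside one ball $B(o,\delta)$.

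Let $R_r=\{r/4\le d(o,\cdot)\le r/2\}$. The function $f1_{B(o,6\delta)}$ vanishes within distance $\delta$ of $R_{32\delta}$. The remainder of $f$ vanishes within distance $\delta$ of $R_{8\delta}$. So we may assume that $f$ vanishes within distance $\delta$ of $R_r$, for one $r\in\{8\delta,32\delta\}$.

On the tree $B(o,8\rho)$ define $w(y)=\int_o^y\eta\,d\nu$. Then $|w|\le\delta^{1/p}\|\eta\|_q$. Let $\chi=\min(1,2\psi_{o,r})$ and $\phi=\chi w\in\mathcal F\cap C_c$. We have
$$\partial\phi=\eta+w\,\partial\chi .$$
By (15), (9) and time reversal, $|\mathcal E(u_t,\phi)-\mathcal B_t(f,\partial\phi)|\le o(1)\|w\|_\infty$, with $o(1)$ independent of $\eta$.

It remains to discard $w\,\partial\chi$. This field is supported in $R_r$, so $\mathcal B_t(f,w\,\partial\chi)=0$. The support of $\partial\chi$ splits into finitely many fixed arcs, on each of which $\chi$ is affine and $w$ is constant. Hence
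$$\Big|\int\partial u_t\,w\,\partial\chi\,d\nu\Big|\le C\|w\|_\infty\sum_\xi|u_t(\xi)|,$$
where $\xi$ runs over the endpoints of these arcs and $C$ does not depend on $t$ or $\eta$. Finally, $|u_t(\xi)|\le\|f\|_\infty\,\mathbb P_\xi(\tau_{\xi,\delta}\le t)\to0$. ∎

For $p>1$, apply Hölder's inequality and then Proposition 5 with exponent $q$ and $\omega=|\eta|$:
$$|\mathcal B_t(f,\eta)|\le H_p^L(f,t)^{1/p}\,Q[I^qL^{2-q};\Omega]^{1/q}\le CH_p^L(f,t)^{1/p}\|\eta\|_q.$$
For $p=1$ and $L=d$, the final bound holds with $C=1$, because $I\le D\|\eta\|_\infty$. Taking the supremum over test fields in Lemma 6 gives
$$\|\partial u_t\|_{L^p(U,\nu)}\le CH_p^L(f,t)^{1/p}+\varepsilon_t .$$
Now apply Lemma 1 along a sequence $t_n\to0$ realizing the lower limit of $H^L_p(f,t)$. This proves the second inequality of (1) for every $m$, except when $p=1$ and $L=\ell$.

### The case $p=1$, $L=\ell$

Here we assume (VD). For a small constant $\varepsilon=\varepsilon(N,A)$, the function $r=\varepsilon\min(g_t,\rho)$ is admissible by (5). Let $\Pi_t$ be the corresponding operator from Section 2.

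Fix a bounded open $U$ and let $t$ be small. Suppose that $B_z$ meets $U$ and $z'\sim z$. For $x\in B_z$ and $y\in B_{z'}$ we have $d(x,y)\le12\varepsilon g(x)$ and $g(x)\asymp g(z)\asymp g(z')$. Lemma 4(c) gives
$$\frac{\ell(x,y)\,p_t(x,y)}t\ge c\,\frac{g(z)^2}{t^2}\ge\frac{c'}{m(B_z)\,m(B_{z'})}.$$
By (3) and bounded overlap, $\int_U|\partial\Pi_tf|\,d\nu\le CH_1^\ell(f,t)$. Since $\Pi_tf\to f$ in $L^1$, Lemma 1 completes the proof of Theorem A. ∎

### Recovering the theorems of [BCY]

Under (V), conditions (D) and (VD) hold for small $\rho$. Directly from the definitions,
$$E_p(f,r/2)\lesssim K_p(f,r)\lesssim E_p(f,4r).$$
By (5) and (10), $g_t\asymp r_t$ uniformly for small $t$. Thus $H_p^\ell$ is comparable to the part of $\mathcal N_p$ where $d<\rho$. The remaining part is $o(1)\|f\|_p^p$, by Lemma 4(b) and $t\ge c\,r_t^{1+\alpha}$.

## 6. Proof of Theorem C

Here $\mathcal F=W^{1,2}$ and $P_t1=1$. For $1<s<\infty$, every element of $L^s(\nu)$ has a Hölder continuous primitive. So $\partial$ identifies $W^{1,s}/\mathbb R$ with $L^s(\nu)$. The formula $\vec P_t\partial f=\partial P_tf$ defines a self-adjoint contraction semigroup $e^{-t\mathcal L}$ on $L^2(\nu)$.

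Let $M_t=t^{-1}\int_0^t\vec P_\tau\,d\tau$ and $\mathcal V=\bigcap_{1<s<\infty}W^{1,s}$. The space $\mathcal V$ is dense in each $W^{1,s}$. For $f,w\in\mathcal V$, (15) and Theorem A give
$$\Big|\int M_t\partial f\cdot\partial w\,d\nu\Big|\le H_s^d(f,t)^{1/s}H_{s'}^d(w,t)^{1/s'}\le C\|\partial f\|_s\|\partial w\|_{s'}.$$
Hence, for $\operatorname{Re}\lambda>0$, the operator
$$R(\lambda)=\lambda(\lambda+\mathcal L)^{-1}=\lambda^2\int_0^\infty te^{-\lambda t}M_t\,dt$$
has norm at most $C/\cos^2(\arg\lambda)$ on $L^s(\nu)$. On $L^2(\nu)$ its norm is at most $\sqrt2$ for $|\arg\lambda|\le3\pi/4$.

Choose $1<s<\infty$ and $0<\vartheta<1$ with $1/p=(1-\vartheta)/s+\vartheta/2$. Then choose $\theta_0<\pi/2$ with
$$\theta:=(1-\vartheta)\theta_0+3\pi\vartheta/4>\pi/2.$$
For $r>0$ and $\sigma\in[-1,1]$, apply Stein's interpolation theorem [St] to the bounded analytic family
$$\xi\mapsto R\big(re^{i\sigma((1-\xi)\theta_0+3\pi\xi/4)}\big),\qquad0\le\operatorname{Re}\xi\le1.$$
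It shows that $R(\lambda)$ is uniformly bounded on $L^p(\nu)$ for $|\arg\lambda|\le\theta$.

Next use $\vec P_t=\frac1{2\pi i}\int e^{\lambda t}R(\lambda)\,d\lambda/\lambda$, where the contour consists of the rays $\arg\lambda=\pm\theta$ joined by an arc of radius $1/t$. This bounds $\vec P_t$ on $L^p(\nu)$ uniformly in $t$, and proves the first assertion on $\mathcal V$. Density and lower semicontinuity extend it to $W^{1,p}$.

For $f\in\mathcal V$, the difference $\partial P_tf-\partial f$ is bounded in every $L^s(\nu)$ and tends to zero in $L^2(\nu)$. It therefore tends to zero in $L^p(\nu)$. By density and the uniform bound, the same holds for all $f\in W^{1,p}$. If $f\notin W^{1,p}$, lower semicontinuity gives $\mathcal E_p(P_tf)\to\infty$. ∎

## 7. Proof of Theorem D

Let $X$ be a compact tree. The sets $S(z,r)$ are finite by compactness, so the Dirichlet form and heat kernel are defined as before.

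For a finite set $F$ and $x\in F$, let $v_x$ minimize $\mathcal E$ among functions equal to $1_{\{x\}}$ on $F$. For $x\ne y$ put $c_F(x,y)=-\mathcal E(v_x,v_y)\ge0$. These are the conductances of the electrical network reduced to $F$: the least energy of an extension of $\phi:F\to\mathbb R$ is $\frac12\sum_{x\ne y}c_F(x,y)(\phi(x)-\phi(y))^2$. In particular,
$$\sum_{y\ne x}c_F(x,y)=\mathcal E(v_x,v_x),\qquad c_F(x,y)\le1/d(x,y).\tag{16}$$

**Lemma 7.** *Let $F_1\subset F_2\subset\cdots$ be finite sets with dense union. There is a finite measure $m$ of full support, with an atom at each point of this union, such that for all $k$, $p$ and $f$,*
$$\sup_{t>0}H_p^d(f,t)\ge\frac14\sum_{x\ne y\in F_k}c_{F_k}(x,y)\,|f(x)-f(y)|^p\,d(x,y)^{2-p}.$$

*Proof.* Fix $F$ and distinct $x,y\in F$. Suppose that $m$ and $\lambda>0$ satisfy
$$\lambda\min_{z\in F}m\{z\}\ge1/\varepsilon,\qquad\lambda\,m(X\setminus F)\le\varepsilon.\tag{17}$$
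The function $u=\lambda\int_0^\infty e^{-\lambda t}P_t1_{\{y\}}\,dt$ takes values in $[0,1]$ and minimizes $\mathcal E(u,u)+\lambda\|u-1_{\{y\}}\|_2^2$. Comparison with $v_y$ gives $|u-1_{\{y\}}|^2\le\varepsilon(\mathcal E(v_y,v_y)+\varepsilon)$ on $F$.

Testing the Euler–Lagrange equation with $v_x$ gives
$$\lambda\,m\{x\}\,u(x)=-\sum_{z\in F}u(z)\,\mathcal E(v_z,v_x)-\lambda\int_{X\setminus F}uv_x\,dm.$$
As $\varepsilon\to0$, the right side tends to $c_F(x,y)$, uniformly over $(m,\lambda)$ satisfying (17). The left side is nonnegative. So there is $\varepsilon_F>0$ such that (17) with $\varepsilon=\varepsilon_F$ implies, for all distinct $x,y\in F$,
$$\int_0^\infty\frac{p_t(x,y)\,m\{x\}\,m\{y\}}t\;\lambda^2te^{-\lambda t}\,dt=\lambda\,m\{x\}\,u(x)\ge\tfrac12c_F(x,y).$$
Since $\lambda^2te^{-\lambda t}dt$ is a probability measure, this gives the required inequality for $F$.

Now give each point of $F_k\setminus F_{k-1}$ mass $m_k>0$. Let $m_k$ decrease so fast that $m(X\setminus F_k)\le\varepsilon_{F_k}^2m_k$ for all $k$. Then (17) holds for $F_k$ with $\lambda=1/(\varepsilon_{F_k}m_k)$. ∎

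For bounded $f$ and $p\le2$ we have $H_p^d(f,t)\le C_f/t$. In both parts of the theorem it therefore suffices to obtain $\sup_tH_p^d(f,t)=\infty$.

### Part 1

An *$M$-star* consists of $M+2$ geodesics of a common length $r$, starting at a point $z$, whose points at distance $r/M$ from $z$ are distinct.

*A non-doubling tree contains an $M$-star for every $M\ge4$.* Suppose it contains none for some $M$. Given $x$ and $r$, let $V_j$ be the set of points at distance $jr/M$ from $x$ that lie on a geodesic from $x$ of length $jr/M+r$. Then $\#V_{j+1}\le(M+1)\#V_j$. Every point of $B(x,40r)$ is within $2r$ of $\{x\}\cup\bigcup_{j\le40M}V_j$. This implies (D), a contradiction.

The endpoints of an $M$-star are $r$-separated. By compactness, along a subsequence of $M$ the lengths tend to zero and the centres converge to some point $o$. Discard one geodesic from each star so that the others avoid $o$ beyond distance $r/M$.

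On one remaining geodesic, let $x'$ and $x_0$ be the points at distances $r/M$ and $2r/M$ from the centre. On the other $M$ geodesics, let $w_1,\dots,w_M$ be the points at distance $r/M$, and let $y_1,\dots,y_M$ be the endpoints.

Any function $v$ with $v(x_0)=1$ and all $v(y_i)=0$ has energy at least $M/(12r)$. If some $v(w_i)\le1/2$, this follows from $d(x_0,w_i)\le3r/M$. Otherwise each of the disjoint arcs $[w_i,y_i]$ carries energy at least $1/(4r)$.

Take a dense sequence $(\xi_k)$ in $X\setminus\{o\}$, and let $F_0=\emptyset$. Given $F_{k-1}\not\ni o$, put
$$F'=F_{k-1}\cup\{\xi_k\},\qquad F_k=F'\cup\{x_0,y_1,\dots,y_M\},$$
with $M=M_k\ge k$ large. The stars shrink to $o\notin F'$, so for large $M$, (16) gives
$$\sum_ic_{F_k}(x_0,y_i)\ge\frac M{12r}-\sum_{y\in F'}\frac1{d(x_0,y)}\ge\frac M{24r}.$$

Let $f_k$ increase affinely from $0$ to $1$ on $[x',x_0]$ and have zero gradient elsewhere. Then $f_k(y_i)=0$ and $\mathcal E_p(f_k)=(M/r)^{p-1}$. Also $d(x_0,y_i)\ge r$. For the measure of Lemma 7 we obtain
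$$\sup_tH_p^d(f_k,t)\ge cMr^{1-p}=c\,M_k^{2-p}\,\mathcal E_p(f_k).$$

Since $f_k$ has a zero, $\|f_k\|_p^p\le C\mathcal E_p(f_k)$ with $C$ independent of $k$. So the continuous seminorms $H_p^d(\cdot,t)^{1/p}$ are not uniformly bounded on the Banach space $W^{1,p}$. The uniform boundedness principle provides the required $f$. ∎

### Part 2

Put $a_j=4^{-j^2}$. For each $j\ge1$, attach to $[0,1]$ at the point $a_j$ a segment of length $a_{j-1}$, with tip $y_j$. The resulting tree is compact.

It is also doubling. The segments shorter than $r/4$ lie within $r/4$ of $[0,1]$. The others have $r/8$-separated base points, so a ball of radius $8r$ meets boundedly many of them.

Let $f=1_{\{0\}}$, and let $\pi$ be the projection onto $[0,1]$. The functions $(1-n\pi)_+$ have variation $1$ and converge boundedly to $f$. Hence $\mathcal E_1(f)\le1$ for every finite $m$.

Take a dense sequence $(\xi_k)$ with $\xi_1=0$, and let $F_0=\emptyset$. Given $F_{k-1}$, put $F'=F_{k-1}\cup\{\xi_k\}$. Choose $n\ge2$ with $\pi(F'\setminus\{0\})\subset[a_{n-1},1]$, and set
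$$F_k=F'\cup\{y_n,\dots,y_{n+k-1}\}.$$

For $n\le j<n+k$, the number $1-v_0(a_j)$ is the probability that the diffusion from $a_j$ hits $F_k\setminus\{0\}$ before $0$. It hits $y_i$ before $0$ with probability $\min(a_i,a_j)/(a_i+a_{i-1})$. It hits $a_{n-1}$ before $0$ with probability $a_j/a_{n-1}$. Therefore
$$1-v_0(a_j)\le\frac{a_n}{a_{n-1}}+\sum_{i\ge n}\frac{a_i}{a_{i-1}}\le\frac12.$$

Since $v_0$ is affine on $[a_j,y_j]$,
$$c_{F_k}(0,y_j)=\frac{v_0(a_j)}{a_{j-1}}\ge\frac1{2\,d(0,y_j)}.$$
Lemma 7 now gives a measure for which $\sup_tH_1^d(f,t)\ge k/4$ for every $k$. ∎
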